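# Sharp finite-rank corrections to the dispersive estimate with threshold obstructions in dimensions four and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-\Delta+V$ on $\mathbb R^n$, $n\ge4$, with $|V(x)|\lesssim\langle x\rangle^{-\beta}$ and $\beta>(n+1)/2$. We make no assumption at zero energy. We prove that, at bounded energies, $e^{itH}P_{ac}$ is an operator of rank at most $n+1$ plus an error of size $t^{-n/2}$ from $L^1$ to $L^\infty$, without weights. We find the minimal rank and the exact order of the best approximation of every rank. We also show that the result fails for $\beta=(n+1)/2$.

## 1. Introduction

Write $\langle x\rangle=1+|x|$, $w(x)=1+\log^+|x|$ and $(f,f')=\int ff'$. The operator $f\otimes f'$ has kernel $f(x)f'(y)$. An operator norm without subscript is the $L^1\to L^\infty$ norm. Let $n\ge4$, let $V$ be real with $|V(x)|\le C\langle x\rangle^{-\beta}$, and fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$. We study
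$$U(t)=e^{itH}\chi(H)P_{ac}(H),\qquad H=-\Delta+V .$$

### Previous results

In dimension four, with a resonance or an eigenvalue at zero and with $\chi$ supported near zero, the best results I know are these.

* Erdoğan, Goldberg and Green [EGG] found $F_t$ of rank at most two with $\|U(t)-F_t\|\lesssim t^{-1}$. They need $\beta>4$ for a resonance alone and $\beta>8$ if zero is an eigenvalue.
* Under the same hypotheses, Green and Toprak [GT, Theorem 1.1] expanded $U(t)$ into terms of sizes $1/\log t$, $1/t$ and $1/(t\log t)$, with a remainder kernel $O\big(w(x)^3w(y)^3t^{-1}(\log t)^{-2}\big)$.
* They also proved $\|U(t)\|\lesssim t^{-2}$ when $\beta>12$, there is no resonance, and $\int V\psi=\int xV\psi=0$ for all zero-energy eigenfunctions $\psi$.

For $n\ge5$, Goldberg and Green [GG1, GG2] obtained a rank-one correction with remainder $t^{1-n/2}$. They reach a remainder $t^{-n/2}$ only between weighted spaces or under the moment conditions above.

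When zero is regular, Moulin and Vodev [MV] proved the low-energy bound $t^{-n/2}$ for $\beta>(n+2)/2$. They conjectured that $\beta>(n+1)/2$ suffices.

The $L^p$ theory of wave operators with threshold obstructions [GG3, Y2, CMY] does not close these gaps. By [Y2] and [CMY], the wave operators are unbounded on $L^\infty$ when there is a resonance or one of those moments is nonzero. Expansions in weighted $L^2$ go back to Jensen [J]. For three dimensions see [ES, Y1].

### New results

Assume $\beta>(n+1)/2$. Let $G_0=(-\Delta)^{-1}$, and let $\mathcal N_0$ be the space of bounded solutions of $\psi+G_0V\psi=0$. These are the solutions of $H\psi=0$ that tend to zero at infinity. Put
$$\mathcal N_1=\Big\{\psi\in\mathcal N_0:\int V\psi=0\Big\},\qquad \mathcal N_2=\Big\{\psi\in\mathcal N_1:\int xV\psi=0\Big\}.$$
By Lemma 4, $\mathcal N_0$ is finite dimensional and elements of $\mathcal N_\ell$ are $O(\langle x\rangle^{2-n-\ell})$, so these integrals converge. For $n=4$ the elements of $\mathcal N_0\setminus\mathcal N_1$ are the resonances. In all other cases a nonzero element of $\mathcal N_0$ is an eigenfunction. Set
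$$d=\dim(\mathcal N_0/\mathcal N_2)\le n+1 .$$

Choose a real, pairwise orthogonal basis $\psi_1,\dots,\psi_N$ of $\mathcal N_0$, with *orders* $\ell_1\le\dots\le\ell_N$ in $\{0,1,2\}$, such that $\{\psi_j:\ell_j\ge\ell\}$ spans $\mathcal N_\ell$. Normalize eigenfunctions in $L^2$, and normalize a resonance $\psi_1$ by $\int V\psi_1=4\pi$.

For $j\le d$ let $m_j=\int V\psi_j$ if $\ell_j=0$, and $m_j=n^{-1/2}\int xV\psi_j\in\mathbb R^n$ if $\ell_j=1$. Let $M_{ij}=m_i\cdot m_j$ if $\ell_i=\ell_j$, and $M_{ij}=0$ otherwise. The matrix $M$ is positive definite. Finally put $c_n=\frac\pi2(2\pi)^{-n}|S^{n-1}|$ and
$$\rho_j(t)=\begin{cases}1/\log t&\text{if $\psi_j$ is a resonance},\\ t^{2-n/2-\ell_j}&\text{if $j\le d$ and $\psi_j$ is an eigenfunction},\\ t^{-n/2}&\text{for every integer } j>d.\end{cases}$$

**Theorem 1.** *Let $\beta>(n+1)/2$. For $t\ge2$,*
$$U(t)=\sum_{i,j=1}^NA_{ij}(t)\,\psi_i\otimes\psi_j+\sum_{j=1}^N\big(\psi_j\otimes B_j(t)+B_j(t)\otimes\psi_j\big)+Z(t),$$
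*where $A_{ij}=A_{ji}$ and the following hold.*

*(a) $|A_{ij}|\lesssim(\rho_i\rho_j)^{1/2}$, $\ \|B_j\|_\infty\lesssim(\rho_jt^{-n/2})^{1/2}$ and $\|Z\|\lesssim t^{-n/2}$.*

*(b) If $i,j\le d$ and $\psi_i,\psi_j$ are eigenfunctions, then as $t\to\infty$,*
$$A_{ij}(t)=\frac{c_n}{\pi}\Gamma(\gamma)(-it)^{-\gamma}\,(M_{ij}+o(1)),\qquad \gamma=\frac{n-4+\ell_i+\ell_j}2 .$$

*(c) If $n=4$ and $\psi_1$ is a resonance, then*
$$A_{11}=\frac{1+o(1)}{\log t},\qquad |A_{1j}|\lesssim\frac{\rho_j^{1/2}}{\log t}\ \ (j>1),\qquad |B_1(t,x)|\lesssim\frac{\min(\log t,\,w(x))}{t(\log t)^2}.$$

Let $s_k(T)=\inf\{\|T-F\|:\operatorname{rank}F<k\}$, so that $s_1(T)=\|T\|$.

**Theorem 2.** *Let $\beta>(n+1)/2$. For all large $t$ and every $k\ge1$,*
$$s_k(U(t))\asymp\rho_k(t).$$
*In particular, there is an operator $F_t$ of rank $d$ with*
$$\|U(t)-F_t\|_{L^1\to L^\infty}\lesssim t^{-n/2}.$$
*No smaller rank gives this rate, and no finite rank gives a better one.*

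**Theorem 3.** *Suppose $\chi=1$ near $0$. There is a continuous $V$ with $0\le V\le\langle x\rangle^{-(n+1)/2}$, hence with no resonance or eigenvalue, such that $\limsup_{t\to\infty}t^{n/2}\|U(t)\|=\infty$.*

In dimension four these theorems improve [EGG, GT] as follows.

1. The hypotheses $\beta>4$, $8$, $12$ all become $\beta>5/2$, which is optimal.
2. The remainder after a finite-rank correction becomes $O(t^{-2})$, without weights. The rank is at most five, and it is one for a resonance alone.
3. If only time-independent operators with scalar coefficients are subtracted, then
$$U(t)(x,y)=\sum_{i,j}A_{ij}(t)\psi_i(x)\psi_j(y)+O\Big(\frac{w(x)+w(y)}{t(\log t)^2}\Big).$$
Without a resonance this error is $O(t^{-3/2})$ uniformly in $x,y$.
4. The conditions of [GT] for $\|U(t)\|\lesssim t^{-2}$, which say that $d=0$, are also necessary.

The case $\mathcal N_0=\{0\}$ proves the bounded-energy part of the conjecture in [MV, Remark 3]. I do not address its high-energy part.

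**Method.** We measure regularity in the spectral parameter with weighted Wiener algebras on dyadic intervals. The use of Wiener algebras for dispersive estimates is due to Goldberg and Beceanu; see [BG]. Our composition estimate is a form of the 3G inequality of potential theory. At the threshold we use a Grushin–Feshbach reduction, as in [JN], but relative to a finite-rank perturbation of $H$. The use of uniform boundedness in Theorem 3 follows Goldberg and Visan [GV], whose counterexample concerns high energies.

**Standard facts.** Let $R_0=R_0(\lambda)=(-\Delta-\lambda^2-i0)^{-1}$ and $e_\omega(x)=e^{i\lambda\omega\cdot x}$. Let $d\omega$ be the normalized measure on $S^{n-1}$. We use the following classical results [A, K].

The operator $H$ has no positive eigenvalues and no singular continuous spectrum. For $\lambda>0$ and $s$ slightly larger than $1/2$, the operator $I+R_0V$ is invertible on $\langle x\rangle^{s}L^2$. For $\beta>(n+1)/2$, the eigenfunction expansion reads
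$$U(t)(x,y)=\frac2\pi\int_0^\infty e^{it\lambda^2}\chi(\lambda^2)\,\mathcal E(\lambda;x,y)\,\lambda\,d\lambda,\qquad \mathcal E=c_n\lambda^{n-2}\!\int\varphi_\omega(x)\overline{\varphi_\omega(y)}\,d\omega,\tag{1}$$
where $\varphi_\omega$ is the bounded solution of $(I+R_0V)\varphi_\omega=e_\omega$. The kernel $\mathcal E$ is real and symmetric. The bounds (19) below show that (1) converges absolutely at $\lambda=0$, uniformly in $x,y$. For $V=0$, $\mathcal E$ equals $J(x-y)$, where $J=\operatorname{Im}R_0$. Since $\beta>2$, $H$ has finitely many eigenvalues, counted with multiplicity.

In Sections 2–7 we put $\nu=(n-1)/2$ and fix $0<\varepsilon<1/4$ with $\beta\ge\nu+1+3\varepsilon$. We write $C_b$ for the space of bounded continuous functions.

## 2. Zero-energy solutions

**Lemma 4.** *The space $\mathcal N_0$ is finite dimensional. If $\psi\in\mathcal N_\ell$, then $|\psi|\lesssim\langle x\rangle^{2-n-\ell}$. Moreover there are functions $F_\alpha$ such that*
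$$(V\psi,f)=\sum_{|\alpha|=\ell}(F_\alpha,\partial^\alpha f),\qquad |F_\alpha(z)|\lesssim|z|^{1-n}\langle z\rangle^{-3/2},\tag{2}$$
*for all $f\in C^\ell$ whose derivatives of order $\ell$ are bounded.*

*Proof.* The operator $G_0V$ is compact on $C_b$ by Arzelà–Ascoli, so $\dim\mathcal N_0<\infty$.

Suppose $|F|\lesssim\langle z\rangle^{-\delta}$ with $\delta>2$ not an integer. If $\ell\ge1$, suppose also that $\delta>n+\ell-1$ and that the moments of $F$ of degree less than $\ell$ vanish. Then
$$|G_0F(x)|\lesssim\langle x\rangle^{2-\min(\delta,\,n+\ell)}.$$
To see this, let $|x|\ge1$ and subtract from $G_0(x-z)$ its Taylor polynomial in $z$ of degree $\ell-1$. On $|z|\le|x|/2$ the difference is $O(|z|^\ell|x|^{2-n-\ell})$. On the complement each term contributes $O(|x|^{2-\delta})$.

Apply this repeatedly to $F=V\psi$, successively for $\ell=0,1,2$. Each step gains almost $\beta-2$ powers of decay until the stated rate is reached.

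Hence $|V\psi|\lesssim\langle z\rangle^{-n-\ell-1/2}$. For $\ell=0$ take $F_0=V\psi$. For $\ell\ge1$, Taylor's formula with integral remainder gives (2) with
$$F_\alpha(z)=\frac{\ell}{\alpha!}\,z^\alpha\int_0^1(1-s)^{\ell-1}s^{-n-\ell}(V\psi)(z/s)\,ds .$$
Finally, $|F_\alpha(z)|\lesssim|z|^\ell\int_0^1s^{1/2}(s+|z|)^{-n-\ell-1/2}ds\lesssim|z|^{1-n}\langle z\rangle^{-3/2}$. ∎

By mollification, (2) remains valid if $f$ is singular at one point $x\neq0$, provided its weak derivatives of order at most $\ell$ are integrable near $x$.

## 3. A Wiener algebra

We let $\lambda$ range over an interval $\mathcal I$ of one of two kinds, with $\mu>0$ small:

* **(L)** $\mathcal I=[\mu/2,2\mu]$. Here we put $\lambda_0=0$ and $R_0(0)=G_0$.
* **(P)** $\mathcal I=[\lambda_0-\mu,\lambda_0+\mu]$, with $\lambda_0>0$ fixed.

Constants may depend on $\lambda_0$, but not on $\mu$ or on spatial variables. For a function $f$ on $\mathcal I$ and $r\ge0$, define
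$$[f]_r=\inf\Big\{\int\Big(1+\frac{\mu|s|}{\langle\mu r\rangle}\Big)^{\nu+\varepsilon}d|\mathfrak m|(s)\ :\ f(\lambda)=\int e^{i\lambda s}\,d\mathfrak m(s)\text{ on }\mathcal I\Big\},$$
the infimum being over complex measures $\mathfrak m$ on $\mathbb R$. These are equivalent norms on one separable Banach space, and Minkowski's integral inequality applies to them. The definition gives
$$\sup|f|\le[f]_r=[\bar f]_r,\qquad [ff']_r\le[f]_r[f']_r,\qquad [f]_r\le\max\Big(1,\frac{\langle\mu r'\rangle}{\langle\mu r\rangle}\Big)^{\nu+\varepsilon}[f]_{r'}.\tag{3}$$
Rescaling, extending $f$ and taking its Fourier transform gives
$$[e^{\pm i\lambda r}f]_r\lesssim[f]_0\lesssim\max_{k\le n+1}\ \sup_{\mathcal I}|(\mu\partial_\lambda)^kf|.\tag{4}$$

We use three weights:
$$p(r)=\langle\mu r\rangle^{-\nu},\qquad g(r)=(1+1/r)^{n-2}\langle r\rangle^{-\nu},\qquad q(r)=g(r)\Big(\frac{\langle r\rangle}{\langle\mu r\rangle}\Big)^{\varepsilon}.$$
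Then $g\asymp r^{2-n}+r^{-\nu}$ and $g\le q$. The ratios $g/p$ and $q/p$ are nonincreasing. Since $2\nu+1=n$,
$$\sup_x\int g(|x-z|)\langle x-z\rangle^{\varepsilon}\langle z\rangle^{-\nu-1-2\varepsilon}dz<\infty.\tag{5}$$

**Lemma 5.**

*(a) If $[K(z)]_{|x-z|}\le q(|x-z|)$ and $[f(z)]_{|z-y|}\le\langle z\rangle^{-\nu-1-2\varepsilon}p(|z-y|)$, then $\big[\int Kf\,dz\big]_{|x-y|}\lesssim p(|x-y|)$.*

*(b) If $[f]_{|x|}\le p(|x|)$ and $[f']_{|y|}\le p(|y|)$, then $[ff']_{|x-y|}\lesssim p(|x-y|)$.*

*(c) Let $\varpi$ be $p$ or $g$. If $[K(z)]_{|x-z|}\le\varpi(|x-z|)$, and $F$ is independent of $\lambda$ with $|F|\le|z|^{1-n}\langle z\rangle^{-3/2}$, then $\big[\int KF\,dz\big]_{|x|}\lesssim\varpi(|x|)$.*

*Proof.* Let $r=|x-y|$. Let $r_+$ and $r_-$ be the larger and the smaller of $|x-z|$ and $|z-y|$, so that $r/2\le r_+\le r+r_-$. Multiply in the norm $[\cdot]_{r_+}$ and then use (3):
$$[ff']_r\lesssim\frac{p(r)}{p(r_+)}\langle\mu r_-\rangle^\varepsilon\,[f]_{|x-z|}[f']_{|z-y|}.$$
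Taking $z=0$ gives (b).

For (a), monotonicity of $q/p$ gives $q(|x-z|)p(|z-y|)\le q(r_-)p(r_+)$. The integrand therefore has norm $\lesssim p(r)g(r_-)\langle r_-\rangle^\varepsilon\langle z\rangle^{-\nu-1-2\varepsilon}$. Apply (5) at $x$ and at $y$.

For (c), on $|x-z|\le|x|/2$ we have $[K]_{|x|}\le\varpi(|x-z|)$ and $|F|\lesssim|x|^{-n}$. This region contributes $O(\varpi(|x|))$, because $r^{n-2}\varpi(r)$ is nondecreasing. On the complement, (3) and monotonicity of $\varpi/p$ give $[K]_{|x|}\lesssim\langle z\rangle^\varepsilon\varpi(|x|)$, and $\langle z\rangle^\varepsilon F$ is integrable. ∎

### The free kernels

With $r=|x|$, the kernel of $R_0$ is $\lambda^{n-2}\mathcal R(\lambda r)$, where $\mathcal R(s)=\frac i4(2\pi s)^{1-n/2}H^{(1)}_{n/2-1}(s)$. For $s$ bounded away from zero, $e^{-is}\mathcal R(s)$ is a symbol of order $-\nu$. Also
$$\mathcal R(s)=s^{2-n}P_1(s^2)+P_2(s^2)+P_3(s^2)\log s$$
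with $P_1,P_2,P_3$ entire, and $P_3=0$ for odd $n$.

Put $E=R_0(\lambda)-R_0(\lambda_0)$. In case (L), the first terms of the series give
$$\lambda^{-2}E=G_1+\mathfrak g(\lambda)+E_1,\qquad -\Delta G_1=G_0.$$
For $n=4$, $G_1=-\frac1{8\pi^2}\log r$ and $\mathfrak g=-\frac1{8\pi^2}\log\lambda+\text{const}$. For $n\ge5$, $G_1$ is a multiple of $r^{4-n}$ and $\mathfrak g=0$. The remainder is $E_1=\lambda^{n-4}\mathcal R_1(\lambda r)$. The series of $\mathcal R_1$ starts with $cs^2\log s$ for $n=4$, with $c+c's$ for $n=5$, with $c\log s$ for $n=6$, and with $cs^{6-n}$ for $n\ge7$.

Let $L=|\log\mu|$ if $n=4$ and $L=1$ if $n\ge5$. Put $\eta_0=\mu^\varepsilon$, $\eta_1=\mu^{1+\varepsilon}$ and $\eta_2=\mu^2L$. The symbol $\partial^\alpha$ always denotes spatial derivatives.

**Lemma 6.** *In both cases, $[R_0]_r\lesssim g(r)$, $[E]_r\lesssim\mu^\varepsilon q(r)$ and $[J]_r\lesssim p(r)$. In case (L),*
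$$[\partial^\alpha J]_r\lesssim\mu^{n-2+|\alpha|}p(r)\qquad(|\alpha|\le4),\tag{6}$$
$$[\partial^\alpha E]_r\lesssim\mu^{\min(2,|\alpha|+1/2)}g(r)\qquad(|\alpha|\le2),\tag{7}$$
$$[\lambda^{-2}E]_r\lesssim L\big(p(r)+r^{2-n}1_{r\le1}\big),\tag{8}$$
$$[\partial^\alpha E_1]_0\lesssim\eta_{|\alpha|}(r^{2-n}+r^\varepsilon)\qquad(|\alpha|\le2).\tag{9}$$

*Proof.* We use (4) throughout. Consider case (L) with $\mu r\ge1$. The norms $[\cdot]_r$ of $\partial^\alpha R_0$ and $\partial^\alpha G_0$ are $O(\mu^{n-2+|\alpha|}p(r))$. This gives (6)–(8), since $n-2-\nu\ge1/2$. By (3), $[\lambda^{-2}\partial^\alpha E]_0\lesssim\mu^{|\alpha|}(\mu r)^\varepsilon$. The function $\partial^\alpha(G_1+\mathfrak g)$ obeys the same bound, so (9) follows.

Now let $\mu r\le1$. Then (6) follows from $J=c_n\lambda^{n-2}\int e_\omega\,d\omega$. The series gives
$$[\partial^\alpha E]_0\lesssim\mu^2r^{4-n-|\alpha|},\qquad[\partial^\alpha E_1]_0\lesssim\mu^2r^{6-n-|\alpha|},$$
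with these exceptions:

* the first bound has an extra factor $1+|\log\mu r|$ when $(n,\alpha)=(4,0)$;
* the second has that factor when $n=4$ or $(n,\alpha)=(6,0)$;
* the second is replaced by $\mu$ when $(n,\alpha)=(5,0)$.

These bounds imply (7)–(9). For (7), note that $r^{5/2-n}\lesssim g(r)$. The first three assertions of the lemma follow from (6) and (7).

In case (P), $R_0=e^{i\lambda r}c(\lambda,r)$ with $|\partial_\lambda^kc|\lesssim g(r)$, so $[R_0]_r\lesssim g$. Since $J$ is smooth at $r=0$, we also get $[J]_r\lesssim\langle r\rangle^{-\nu}\le p$. For $\mu r\le1$ we have $|(\mu\partial_\lambda)^kE|\lesssim\mu\langle r\rangle g$. Hence, for all $r$,
$$[E]_r\lesssim\frac{\mu\langle r\rangle}{\langle\mu r\rangle}\,g\le\mu^\varepsilon q.\qquad∎$$

### The oscillatory integral

**Lemma 7.** *Let $\zeta\in C_c^\infty(\mathcal I)$ satisfy $|(\mu\partial_\lambda)^k\zeta|\le C_k$, and let $[f]_r\le p(r)$. In case (L),*
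$$\Big|\int e^{it\lambda^2}\zeta f\,\lambda\,d\lambda\Big|\lesssim\mu^2\langle t\mu^2\rangle^{-n/2}\min(\theta^{-\nu},\theta^\varepsilon),\qquad\theta=\frac{\langle\mu r\rangle}{\langle t\mu^2\rangle}.$$
*In case (P), with $\mu$ fixed, the integral is $O(t^{-n/2})$ uniformly in $r$.*

*Proof.* Put $\tau=t\mu^2$. In case (L), rescale $\lambda$ by $\mu$. Use van der Corput's lemma for all $s$, and nonstationary phase when $\mu|s|\le\tau/2$. This gives
$$\Big|\int e^{it\lambda^2+i\lambda s}\zeta\,\lambda\,d\lambda\Big|\lesssim\mu^2\langle\tau\rangle^{-1/2}\min\Big(1,\frac{\langle\mu s\rangle}{\langle\tau\rangle}\Big)^{\nu+\varepsilon}.$$
Now $\langle\mu s\rangle\le\langle\mu r\rangle(1+\mu|s|/\langle\mu r\rangle)$. Integrating against a measure that represents $f$ gives the bound $\mu^2\langle\tau\rangle^{-1/2}\min(1,\theta)^{\nu+\varepsilon}p(r)$. This is the claim, because $\nu+\frac12=n/2$. In case (P) the same argument applies with constants depending on $\mu$. ∎

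## 4. A regular comparison operator

Choose real $\phi_1,\dots,\phi_N\in C_c^\infty$ with $(\phi_i,\psi_j)=\delta_{ij}$. Put
$$\widetilde V=V+\sum_j\phi_j\otimes\phi_j\quad\text{in case (L)},\qquad\widetilde V=V\quad\text{in case (P)}.$$
For $y\in\mathbb R^n$, define spaces of functions $f(\lambda,x)$ by the norms
$$\|f\|_{X_y}=\sup_x\frac{[f(x)]_{|x-y|}}{p(|x-y|)},\qquad\|f\|_{Y_y}=\sum_{|\alpha|\le2}\mu^{-|\alpha|}\|\partial^\alpha f\|_{X_y}.$$
Functions in $X_y$ are required to be continuous in $x$, and those in $Y_y$ to be $C^2$. Since the $\phi_j$ have compact support, (3) gives
$$[\widetilde Vf(z)]_{|z-y|}\lesssim\langle z\rangle^{-\beta}p(|z-y|)\|f\|_{X_y}.\tag{10}$$

**Lemma 8.** *For small $\mu$, the operator $W=(I+R_0(\lambda)\widetilde V)^{-1}$ exists. It is bounded on $C_b$ and on $X_y$, uniformly in $\lambda\in\mathcal I$, $\mu$ and $y$.*

*Proof.* The operator $T=R_0(\lambda_0)\widetilde V$ is compact on $C_b$. The kernel of $R_0(\lambda_0)$ is $O(g)$ and $\beta+\nu\ge n+3\varepsilon$. So for $\delta\ge0$, $T$ maps functions that are $O(\langle x\rangle^{-\delta})$ to functions that are $O(\langle x\rangle^{-\min(\nu,\delta+\varepsilon)})$. Hence
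$$|T^kf(x)|\lesssim\langle x\rangle^{-\nu}\|f\|_\infty\quad\text{for large }k.\tag{11}$$

*Step 1: $I+T$ is invertible on $C_b$.* By the Fredholm alternative it suffices to prove injectivity. Suppose $f+Tf=0$. In case (P), (11) puts $f$ in $\langle x\rangle^sL^2$ for all $s>1/2$, so $f=0$. In case (L), pair the equation with $V\psi_j$ and use $G_0V\psi_j=-\psi_j$:
$$0=(V\psi_j,f)-(\psi_j,\widetilde Vf)=-(\phi_j,f).$$
Thus $\widetilde Vf=Vf$, so $f\in\mathcal N_0$. All its coordinates $(\phi_j,f)$ vanish, so $f=0$. Write $W_0=(I+T)^{-1}$.

*Step 2: $W_0=I-K\widetilde V$ with $|K(x,z)|\lesssim g(|x-z|)$.* Let $K_k$ be the kernel of $T^kR_0(\lambda_0)$, which is symmetric. In the notation of Lemma 5, $g(r_+)g(r_-)\lesssim g(r)g(r_-)$. So (5) gives $|K_k(x,z)|\lesssim g(|x-z|)$ by induction. The finite-rank part of $\widetilde V$ contributes only $O(\langle x\rangle^{-\nu}\langle z\rangle^{-\nu})$, and $\langle x\rangle^{-\nu}\langle z\rangle^{-\nu}\le g(|x-z|)$.

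Each application of $T$ lowers the order of the diagonal singularity by at least one, so $K_{n-2}$ is bounded. By (11) and symmetry, $|K_k(x,z)|\lesssim\langle z\rangle^{-\nu}$ for large $k$. For such $k$ write
$$W_0=I+\sum_{j=1}^{2k}(-1)^jK_{j-1}\widetilde V-T^kW_0K_k\widetilde V .$$
By (11), $|T^kW_0K_kF(x)|\lesssim\langle x\rangle^{-\nu}\int\langle z\rangle^{-\nu}|F|\,dz$. So $T^kW_0K_k$ has a kernel that is $O(\langle x\rangle^{-\nu}\langle z\rangle^{-\nu})$. This proves Step 2.

*Step 3.* By Step 2, (10) and Lemma 5(a), $W_0$ is uniformly bounded on $X_y$. By (10) and Lemmas 5(a) and 6, $E\widetilde V$ has norm $O(\mu^\varepsilon)$ on $X_y$. By (5) the same is true on $C_b$. Hence $W=(I+W_0E\widetilde V)^{-1}W_0$ is given by a convergent Neumann series. ∎

## 5. The threshold

In this section we are in case (L). Define
$$h_j=\lambda^{-2}EV\psi_j,\qquad\Lambda_jf=-(\phi_j,Wf),\qquad a_{ij}=\Lambda_ih_j .$$
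Then $(I+R_0V)\psi_j=\lambda^2h_j$. We have
$$\|h_j\|_{X_0}\lesssim L,\qquad[\lambda^2h_j(x)]_{|x|}\lesssim\mu^{\min(2,\ell_j+1/2)}g(|x|).\tag{12}$$
The first bound follows from (8) and Lemma 5(c); the part $r\le1$ of the kernel contributes $O(L\langle x\rangle^{-n})$. The second follows from (2), (7) and Lemma 5(c).

Pair the identity $f=Wf+R_0\widetilde VWf$ with $V\psi_j$. Since $R_0V\psi_j=-\psi_j+\lambda^2h_j$, we obtain
$$\Lambda_jf=(V\psi_j,f)-(\lambda^2h_j,\widetilde VWf).\tag{13}$$
By (10), (12), Lemma 8 and Lemma 5(a) with $x=0$,
$$\big[(\lambda^2h_j,\widetilde VWf)\big]_{|y|}\lesssim\mu^{\min(2,\ell_j+1/2)}p(|y|)\|f\|_{X_y}.\tag{14}$$
Estimating the first term of (13) by (2) and Lemma 5(c), we conclude that
$$[\Lambda_jf]_{|y|}\lesssim\mu^{\ell_j}p(|y|)\|f\|_{Y_y}.\tag{15}$$

### Inverting the matrix $a$

By (2) and (9),
$$[(V\psi_i,E_1V\psi_j)]_0\lesssim\eta_{\ell_i}\iint|z|^{1-n}\langle z\rangle^{-3/2}\big(|x-z|^{2-n}+|x-z|^\varepsilon\big)\langle x\rangle^{-n-1/2}\,dx\,dz\lesssim\eta_{\ell_i}.$$
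Together with (12)–(14), this gives
$$\big[a_{ij}-(V\psi_i,(G_1+\mathfrak g)V\psi_j)\big]_0\lesssim\eta_{\ell_i}.$$
Here $\mathfrak g$ acts as the operator with constant kernel $\mathfrak g(\lambda)$.

If $\psi_i$ is an eigenfunction, then $G_1V\psi_i+G_0\psi_i$ is harmonic and tends to zero at infinity. For $n=4$ this uses $\int V\psi_i=0$. So this function vanishes, and $(V\psi_j,G_1V\psi_i)=(\psi_j,\psi_i)=\delta_{ij}$ for all $j$. The term $\mathfrak g$ contributes only when both functions are the resonance. Therefore
$$[a_{ij}-b_j\delta_{ij}]_0\lesssim\eta_{\ell_i},$$
where $b_j=1$ for an eigenfunction and $b_1=-2\log\lambda+\text{const}$ for a resonance. In every dimension, $[1/b_j]_0\lesssim1/L$ when $\ell_j=0$.

Let $b=\operatorname{diag}(b_j)$ and $D=\operatorname{diag}(\mu^{\ell_j})$. The $(i,j)$ entry of $D^{-1}(a-b)Db^{-1}$ has norm $\lesssim\eta_{\ell_i}\mu^{\ell_j-\ell_i}[1/b_j]_0$. This is $O(\mu^\varepsilon)$ unless $(\ell_i,\ell_j)=(2,0)$, in which case it is $O(1)$. Collect these exceptional entries in a matrix $S$. Then $S^2=0$. Hence $a$ is invertible for small $\mu$, and in the norm $[\cdot]_0$,
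$$a^{-1}=D\,b^{-1}\big(I-S+O(\mu^\varepsilon)\big)D^{-1}.\tag{16}$$

Define
$$\Theta_if=\sum_j(a^{-1})_{ij}\Lambda_jf,\qquad\Omega f=Wf-\sum_j(Wh_j)\,\Theta_jf.$$
Put $\kappa_j=1/L$ if $\ell_j=0$, and $\kappa_j=\mu^{\ell_j}$ otherwise.

**Proposition 9.** *For $f\in C_b$,*
$$(I+R_0V)^{-1}f=\Omega f+\lambda^{-2}\sum_j\psi_j\,\Theta_jf,\qquad(\phi_j,\Omega f)=0.\tag{17}$$
*For $f\in Y_y$,*
$$[\Theta_jf]_{|y|}\lesssim\kappa_j\,p(|y|)\|f\|_{Y_y},\qquad\|\Omega f\|_{X_y}\lesssim\|f\|_{Y_y}.\tag{18}$$

*Proof.* Let $f_*=f-\sum h_j\Theta_jf$. Then $\Omega f=Wf_*$ and $\Lambda_if_*=0$, which says that $(\phi_i,\Omega f)=0$. So $\widetilde V\Omega f=V\Omega f$, and $(I+R_0V)\Omega f=f_*$. Together with $(I+R_0V)\psi_j=\lambda^2h_j$, this gives (17).

The first bound in (18) follows from (15) and (16). The second follows from the first, Lemma 8, (12) and Lemma 5(b), because $L\kappa_j\lesssim1$. ∎

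The next refinement is needed only for the last bound in Theorem 1(c).

**Lemma 10.** *If $n=4$ and $\psi_1$ is a resonance, then $[\Omega f(x)]_{|x|}\lesssim L^{-1}w(x)p(|x|)\|f\|_{Y_0}$.*

*Proof.* Let $\|f\|_{Y_0}=1$. Put $\xi=f(0)/(4\pi\mathfrak g)$ and $f_1=f-\xi h_1$, so that $[\xi]_0\lesssim1/L$. Since $\Theta_jh_1=\delta_{j1}$, we have $\Omega h_1=0$ and $\Omega f=\Omega f_1$. We claim that
$$[f_1(z)]_{|z|}\lesssim L^{-1}w(z)p(|z|).$$
For $|z|\ge\mu^{-1/2}$ this follows from (12), because $w(z)\gtrsim L$. For $|z|\le\mu^{-1/2}$, write
$$f_1(z)=\big(f(z)-f(0)\big)-\xi\,(G_1+E_1)V\psi_1(z).$$
The first term has norm $O(\mu^{1/2})$. The second has norm $O(w(z)/L)$ by (9). This proves the claim.

Since $Wf_1=f_1-WR_0\widetilde Vf_1$, Lemmas 5(a), 6 and 8 show that $Wf_1$ satisfies the same bound as $f_1$. In particular $[\Lambda_1f_1]_0\lesssim1/L$.

For $j>1$ we have $[\Theta_jf_1]_0=[\Theta_jf]_0\lesssim\mu$. The equation $\sum_ja_{1j}\Theta_jf_1=\Lambda_1f_1$ then gives $[\Theta_1f_1]_0\lesssim L^{-2}$. Insert these bounds into the definition of $\Omega f_1$ and use $\|Wh_j\|_{X_0}\lesssim L$. ∎

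## 6. Proof of Theorem 1

Write $J_y=J(\cdot-y)=c_n\lambda^{n-2}\int e_\omega\,\overline{e_\omega(y)}\,d\omega$. For fixed $\lambda$, the operators $W$, $\Theta_j$ and $\Omega$ commute with integrals in $\omega$. Indeed $W=I-WR_0\widetilde V$, and $\omega\mapsto R_0\widetilde Ve_\omega$ is continuous into $C_b$. They also commute with $y$-derivatives of $J_y$, because $y\mapsto J_y$ is smooth into $C_b$.

**Positive energies.** In case (P), put $k^x(y)=\overline{(WJ_y)(x)}$. Lemmas 6 and 8 give $\|k^x\|_{X_x}\lesssim1$. By (1), $\mathcal E(y,x)=(Wk^x)(y)$. A second use of Lemma 8 gives $[\mathcal E(x,y)]_{|x-y|}\lesssim p(|x-y|)$.

By Lemma 7 and a finite partition of unity, energies in a compact subset of $(0,\infty)$ contribute $O(t^{-n/2})$. We put this contribution into $Z$. We may therefore assume that $\chi$ is supported as close to zero as we wish.

**The spectral density near zero.** Inserting (17) into (1) gives
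$$\mathcal E=\sum_{i,j}\mathsf A_{ij}\,\psi_i\otimes\psi_j+\sum_j\big(\mathsf B_j\otimes\psi_j+\psi_j\otimes\overline{\mathsf B_j}\big)+\mathsf Z,$$
where
$$\mathsf A_{ij}=c_n\lambda^{n-6}\!\int\Theta_ie_\omega\,\overline{\Theta_je_\omega}\,d\omega,\qquad\mathsf B_j=c_n\lambda^{n-4}\!\int\Omega e_\omega\,\overline{\Theta_je_\omega}\,d\omega,$$
$$\mathsf Z=c_n\lambda^{n-2}\!\int\Omega e_\omega\otimes\overline{\Omega e_\omega}\,d\omega.$$
These functions of $\lambda$ do not depend on the choice of $\mu$. Since $(\phi_j,\Omega f)=0$, we have $\mathsf A_{ij}=(\phi_i,\mathcal E\phi_j)$ and $\mathsf B_j=\mathcal E\phi_j-\sum_i\mathsf A_{ij}\psi_i$. So $\mathsf A$ is real and symmetric, $\mathsf B_j$ is real, and $(\phi_i,\mathsf B_j)=0$.

Now put $k_j(y)=\overline{\Theta_jJ_y}$ and $k^x(y)=\overline{(\Omega J_y)(x)}$. Apply (18) to $\partial_y^\alpha J_y$ for $|\alpha|\le2$, and use (6). This gives
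$$\|k_j\|_{Y_0}\lesssim\mu^{n-2}\kappa_j,\qquad\|k^x\|_{Y_x}\lesssim\mu^{n-2}.$$
Moreover $\mathsf A_{ij}=\lambda^{-4}\Theta_ik_j$, $\mathsf B_j=\lambda^{-2}\Omega k_j$ and $\mathsf Z(y,x)=(\Omega k^x)(y)$. A second application of (18) gives
$$\begin{aligned}[\mathsf A_{ij}]_0&\lesssim\mu^{n-6}\kappa_i\kappa_j,\\ [\mathsf B_j(x)]_{|x|}&\lesssim\mu^{n-4}\kappa_j\,p(|x|),\\ [\mathsf Z(x,y)]_{|x-y|}&\lesssim\mu^{n-2}p(|x-y|).\end{aligned}\tag{19}$$
For a resonance, Lemma 10 also gives $[\mathsf B_1(x)]_{|x|}\lesssim L^{-2}w(x)p(|x|)$.

**Upper bounds.** Define $A_{ij}$, $B_j$ and the low-energy part of $Z$ by integrating $\mathsf A_{ij}$, $\mathsf B_j$ and $\mathsf Z$ as in (1). Decompose dyadically in $\lambda$ and apply Lemma 7. We need two summation bounds over small dyadic $\mu$.

First, uniformly in $r$,
$$\sum_\mu\mu^n\langle t\mu^2\rangle^{-n/2}\min(\theta^{-\nu},\theta^\varepsilon)\lesssim t^{-n/2}.\tag{20}$$
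The terms with $t\mu^2\le1$ are bounded by a geometric series. For the other terms, $\theta\asymp(t\mu^2)^{-1}+r(t\mu)^{-1}$. This expression at least halves when $\mu$ doubles, so the minima have a bounded sum.

Second, for $0<s<n$ and $k\ge0$,
$$\sum_\mu\mu^s|\log\mu|^{-k}\langle t\mu^2\rangle^{-n/2}\lesssim t^{-s/2}(\log t)^{-k}.\tag{21}$$

Use (20) for $Z$, for $B_j$ with $\ell_j=2$, and for $A_{ij}$ with $\ell_i=\ell_j=2$. Use (21) for all other terms except the resonant $A_{11}$, with $s=n-2+\ell_j$ for $B_j$ and $s=n-4+\ell_i+\ell_j$ for $A_{ij}$. This proves all bounds in (a) and (c), apart from those for the resonant $A_{11}$.

**Asymptotics.** By (5), (12), (13) and the boundedness of $W$ on $C_b$,
$$\Lambda_je_\omega=(V\psi_j,e_\omega)+O(\lambda^{\min(2,\ell_j+1/2)})=O(\lambda^{\ell_j}).$$
The rows of $S$ with $\ell_i\le1$ vanish. So (16) and Taylor expansion of $e_\omega$ give, uniformly in $\omega$,
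$$b_i\Theta_ie_\omega=\begin{cases}m_i+O(\lambda^\varepsilon),&\ell_i=0,\\ \mathrm i\lambda\sqrt n\;\omega\cdot m_i+O(\lambda^{1+\varepsilon}),&\ell_i=1.\end{cases}$$

In the situation of (b), it follows that $\mathsf A_{ij}=c_n\lambda^{2\gamma-2}(M_{ij}+O(\lambda^\varepsilon))$, where $0<2\gamma<n$. Estimate each dyadic piece of the error both absolutely and by Lemma 7 with (19). The total error is at most
$$C\sum_\mu\mu^{2\gamma}\min\big(\mu^\varepsilon,\langle t\mu^2\rangle^{-n/2}\big)=o(t^{-\gamma}).$$
The main term is
$$\frac{c_n}\pi M_{ij}\int_0^\infty e^{itu}\chi(u)u^{\gamma-1}du=\frac{c_n}\pi M_{ij}\,\Gamma(\gamma)(-it)^{-\gamma}(1+o(1)).$$
This proves (b).

For a resonance, $c_4=1/(16\pi)$ and $m_1=4\pi$. Hence, as $\lambda\to0$,
$$\mathsf A_{11}=\frac{\pi(1+o(1))}{4\lambda^2(\log\lambda)^2}.$$
By Lemma 7 and (19), the pieces with $t\mu^2\ge1$ contribute $O((\log t)^{-2})$. In the other pieces, replacing $e^{it\lambda^2}\chi(\lambda^2)$ by $1$ costs $O((\log t)^{-2})$. Therefore
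$$A_{11}=\int_0^{t^{-1/2}}\frac{1+o(1)}{2\lambda(\log\lambda)^2}\,d\lambda+O\big((\log t)^{-2}\big)=\frac{1+o(1)}{\log t}.$$
This completes the proof. ∎

## 7. Proof of Theorem 2

Fix $0\le k\le d$ and let $A^{(k)}=(A_{ij})_{i,j\le k}$. By Theorem 1(b) and (c), the matrix $\big(A_{ij}/\sqrt{\rho_i\rho_j}\big)_{i,j\le k}$ converges as $t\to\infty$. Its limit is block diagonal, and each block is a nonzero multiple of a positive definite matrix. So for large $t$ the inverse $Q=(A^{(k)})^{-1}$ exists, and
$$|Q_{ij}|\lesssim(\rho_i\rho_j)^{-1/2}.\tag{22}$$

**Upper bounds.** For $i\le k$ put $C_i=B_i+\sum_{j>k}A_{ij}\psi_j$. By Theorem 1(a), $\|C_i\|_\infty\lesssim(\rho_i\rho_{k+1})^{1/2}$ and
$$U(t)=\sum_{i,j\le k}A_{ij}\psi_i\otimes\psi_j+\sum_{i\le k}(\psi_i\otimes C_i+C_i\otimes\psi_i)+O(\rho_{k+1}).$$
Complete the square by setting
$$f_i=\sum_{j\le k}A_{ij}\psi_j+C_i,\qquad F^{(k)}_t=\sum_{i,j\le k}Q_{ij}\,f_i\otimes f_j .$$
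This operator has rank at most $k$. By (22),
$$U(t)-F_t^{(k)}=-\sum_{i,j\le k}Q_{ij}\,C_i\otimes C_j+O(\rho_{k+1})=O(\rho_{k+1}).$$
This proves $s_k(U(t))\lesssim\rho_k$ for all $k\ge1$. We take $F_t=F_t^{(d)}$.

**Lower bounds for $1\le k\le d$.** Since $(\phi_i,B_j)=0$, we have $(\phi_i,U(t)\phi_j)=A_{ij}+O(t^{-n/2})$. By (22), this $k\times k$ matrix has smallest singular value $\gtrsim\rho_k$ for large $t$. If $\operatorname{rank}F<k$, the matrix $(\phi_i,F\phi_j)_{i,j\le k}$ is singular. Hence $\|U(t)-F\|\gtrsim\rho_k$.

**Lower bounds for $k>d$.** Fix $t$ and a bounded finite-rank operator $F:L^1\to L^\infty$. Let $U_0(t)=e^{-it\Delta}\chi(-\Delta)$. Take $f,f'\in C_c^\infty$ of unit $L^1$ norm, and let $f_j,f'_j$ be their translates by $je_1$.

The operators $-\Delta+V(\cdot+je_1)$ converge to $-\Delta$ in the strong resolvent sense. Also $I-P_{ac}$ has finite rank, and $f_j\to0$ weakly in $L^2$. Hence
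$$(f_j',U(t)f_j)\to(f',U_0(t)f)\quad(j\to\infty),\qquad (f_j',U(t)f_l)\to0\quad(l\to\infty,\ j\text{ fixed}).$$
Along a subsequence, $Ff_j$ converges in $L^\infty$. Test $(U(t)-F)(f_j-f_l)$ against $f'_j$, and let $l\to\infty$ and then $j\to\infty$ along this subsequence. We get $|(f',U_0(t)f)|\le2\|U(t)-F\|$. Therefore
$$2\|U(t)-F\|\ge\|U_0(t)\|\ge|U_0(t)(0,0)|=(4\pi t)^{-n/2}(1+o(1)).\qquad∎$$

## 8. Proof of Theorem 3

In this section $\beta=(n+1)/2$ and $H_0=-\Delta$. Choose $c>0$ such that $\chi(|\xi|^2)=1$ for $|\xi|\le2c$. Let $\hat f\in C_c^\infty$ be supported in $|\xi+ce_1|\le c/4$ and equal to $1$ on $|\xi+ce_1|\le c/8$. Put $u_s=e^{isH_0}f$ and $v_s=e^{isH_0}e^{-|\cdot|^2}$.

The explicit formula for $v_s$ gives $|v_s(z)|\lesssim\langle z\rangle^{-n/2}$ uniformly in $s$. For $s\ge0$ and every $k$, nonstationary phase gives
$$|u_s(z)|\le C_k(1+s+|z|)^{-k}\quad\text{unless }|z-2cse_1|\le cs.\tag{23}$$
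For large $t$ set
$$R=t^{n/(n+1)},\qquad y=Re_1,\qquad x=y+2cte_2,\qquad f_t=f(\cdot-y),\qquad f'_t=e^{-|\cdot-x|^2}.$$

**Step 1: reduction to the first Born term.** Let $0\le V\le\langle z\rangle^{-\beta}$ be arbitrary. Then $P_{ac}=I$. We have
$$\|Ve^{isH_0}f_t\|_2\lesssim(R+s)^{-\beta}\ \ (s\ge0),\qquad\|Ve^{isH_0}f_t'\|_2\lesssim t^{-n/2},\qquad\|\chi(H)f_t-f_t\|_2\lesssim t^{-n/2}.$$
The first bound follows from (23). For the second, split at $|z|=|x|/2$; use $V\in L^2$ and the bound on $v_s$ inside, and unitarity outside.

For the third, $\|Ve^{isH_0}f_t\|_2\lesssim R^{-\beta}\langle s\rangle^\beta$ for all real $s$. By Duhamel's formula, $\|(e^{isH}-e^{isH_0})f_t\|_2\lesssim R^{-\beta}\langle s\rangle^{\beta+1}$. Integrate against $\hat\chi(s)$, and use $\chi(H_0)f_t=f_t$ and $R^{-\beta}=t^{-n/2}$.

Now iterate Duhamel's formula:
$$e^{itH}=e^{itH_0}+i\int_0^te^{i(t-s)H_0}Ve^{isH_0}ds-\int_0^t\!\!\int_0^se^{i(t-s)H_0}Ve^{i(s-s')H}Ve^{is'H_0}\,ds'\,ds.$$
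Between $f_t'$ and $f_t$, the first term is $O(t^{-n/2})$. The last is $O(t^{1-n/2}R^{1-\beta})$. This is also $O(t^{-n/2})$, because $n(n-1)\ge2(n+1)$ for $n\ge4$. Thus
$$(f'_t,U(t)f_t)=i\int V\Psi_t\,dz+O(t^{-n/2}),\qquad\Psi_t(z)=\int_0^tu_s(z-y)\,v_{t-s}(z-x)\,ds.\tag{24}$$
The function $\Psi_t$ does not depend on $V$.

**Step 2: a lower bound for $\Psi_t$.** Let $z=y+r\omega$ with $\omega\in S^{n-1}$, $|\omega-e_1|\le1/16$ and $R\le r\le t/\log t$. Substitute $s=r\sigma$. By (23), only $\sigma\in[\frac1{3c},\frac1c]$ contributes, up to an error smaller than any power of $1/t$.

For Schwartz $F$ one has, uniformly in $z$,
$$e^{isH_0}F(z)=(-4\pi is)^{-n/2}e^{-i|z|^2/4s}\big(\hat F(-z/2s)+O(1/s)\big).$$
Apply this to both factors, and put $\delta=|z-x|/t$. Up to a negligible error,
$$|\Psi_t(z)|=(4\pi)^{-n}t^{-n/2}r^{1-n/2}\Big|\int e^{-ir\Phi(\sigma)}\mathfrak a(\sigma)\,d\sigma+O(1/r)\Big|,$$
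where
$$\Phi(\sigma)=\frac1{4\sigma}+\frac{\delta^2\sigma}{4(1-\sigma r/t)},\qquad \mathfrak a(\sigma)=\frac{\hat f(-\omega/2\sigma)}{(\sigma(1-\sigma r/t))^{n/2}}\;\hat v_0\Big(\frac{x-z}{2(t-r\sigma)}\Big).$$
The amplitude $\mathfrak a$ is supported in $[\frac2{5c},\frac2{3c}]$ and has uniformly bounded derivatives.

As $t\to\infty$, we have $r/t\to0$ and $\delta\to2c$ uniformly. So $\Phi$ converges smoothly to $\frac1{4\sigma}+c^2\sigma$. Hence $\Phi$ has exactly one critical point in our interval. It is nondegenerate and tends to $1/(2c)$, and $\mathfrak a$ is bounded below there. Stationary phase gives
$$|\Psi_t(z)|\gtrsim t^{-n/2}r^{-(n-1)/2}.$$
Since $\langle z\rangle\lesssim r$ on this region,
$$t^{n/2}\int\langle z\rangle^{-\beta}|\Psi_t|\,dz\gtrsim\int_R^{t/\log t}\frac{dr}r\gtrsim\log t.\tag{25}$$

**Step 3: conclusion.** For large integers $t$, consider the bounded functionals $\vartheta\mapsto t^{n/2}\int\vartheta\langle z\rangle^{-\beta}\Psi_t\,dz$ on $C_0(\mathbb R^n)$. By (25) their norms tend to infinity. By the uniform boundedness principle, their values are unbounded at some $\vartheta$.

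Replacing $\vartheta$ by a multiple of the positive or negative part of its real or imaginary part, we may assume $0\le\vartheta\le1$. Take $V=\vartheta\langle z\rangle^{-\beta}$. The $L^1$ norms of $f_t$ and $f_t'$ are constant, so (24) proves the theorem. ∎

## 9. Two extensions

**Removing the cutoff.** The high-energy part of $e^{itH}$ is $O(t^{-n/2})$ from $L^1$ to $L^\infty$ in each of these cases:

* $n\ge4$, $\beta>n-1$ and $\hat V\in L^1$ [MV, Theorem B.1];
* $n=4$, $\beta>3$, and $|V(x)-V(x')|\lesssim\langle x\rangle^{-\beta}|x-x'|^k$ for $|x-x'|\le1$ and some $k\in(1/2,1)$ [CCV, Theorem 1.1].

In these cases the high-energy part can be absorbed into $Z$, and Theorems 1 and 2 hold for $e^{itH}P_{ac}$ itself.

**Klein–Gordon.** Let $m>0$, and replace the phase $\lambda^2$ in (1) by
$$\Phi_m(\lambda)=2m\big(\sqrt{m^2+\lambda^2}-m\big)=\lambda^2+O(\lambda^4).$$
On bounded sets $\Phi_m'\asymp\lambda$ and $\Phi_m''\asymp1$, so Lemma 7 holds with the same proof. The scalar integrals in Sections 6 and 7 keep their leading terms, by the substitution $u=\Phi_m(\lambda)$. The phase is used nowhere else, so Theorems 1 and 2 hold for this evolution. In particular,
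$$\cos(t\sqrt{H+m^2})\,\chi(H)P_{ac}\qquad\text{and}\qquad\frac{\sin(t\sqrt{H+m^2})}{\sqrt{H+m^2}}\,\chi(H)P_{ac}$$
are each an operator of rank at most $2d$ plus an error $O(t^{-n/2})$ from $L^1$ to $L^\infty$. For $n=4$ this improves [GT, Theorem 1.4].
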